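\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Small knots in Seifert fibered spaces]{Hyperbolic small knots\\ in Seifert fibered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A knot in a closed orientable $3$-manifold is {\it small} if its exterior is irreducible and contains no closed essential surface. Every $2$-bridge knot is small \cite{HT}, and all but finitely many surgeries on a small knot give non-Haken manifolds \cite{H}. L.~M.~Lopez \cite{L} conjectured that, conversely, every closed orientable irreducible non-Haken $3$-manifold contains a small knot.

In a non-Haken Seifert fibered space an exceptional fiber is small, so the problem there is to find {\it hyperbolic} small knots. Theorem A of \cite{L} asserts that there are infinitely many in every Seifert fibered space over $S^2$ with at most three exceptional fibers. However, H.~Matsuda \cite[p.~150]{Ma} reported a serious gap in the proof. See \cite{I} for this history. K.~Ichihara recently proved the following part of the assertion.

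\begin{theorem}[\cite{I}]\label{thm:I}
A spherical $3$-manifold contains a hyperbolic small knot, unless it is a prism manifold or one of the Seifert fibered spaces $\pm(-1;1/2,1/3,1/m)$ with $m=3,4,5$, for which no claim is made.
\end{theorem}

He obtained infinitely many such knots in lens spaces and in $S^2\times S^1$, and asked for explicit examples in prism manifolds \cite[Question 1]{I}. We answer this question, and prove the whole of Lopez's assertion with explicit knots.

Let $\Sigma$ be a $2$-sphere with three holes, and $\partial_1,\partial_2,\partial_3$ its oriented boundary circles. For rational numbers $r_i$, let $M(r_1,r_2,r_3)$ be the Dehn filling of $\Sigma\times S^1$ along the slopes $[\partial_i]+r_i[S^1]$. These are all the closed orientable Seifert fibered spaces over $S^2$ with at most three exceptional fibers. Adding integers with sum zero to the $r_i$ does not change the manifold, so we may assume that $r_1\ge1$ and $r_2+r_3\le-1$. In Section 3 we associate a knot $K(s_1,s_2,s_3,s_4)$ with any four rational numbers. It is the union of spanning arcs of two annuli.

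\begin{theorem}\label{thm:seifert}
Suppose that $r_1\ge1$ and $r_2+r_3\le-1$. For all integers $k\ge8$ and $l\ge6-r_2$, the knot
\[
K\bigl(k,\ 1+1/r_1-k,\ -r_2-l,\ 1-r_3+l\bigr)
\]
is a hyperbolic small knot in $M(r_1,r_2,r_3)$. These knots have infinitely many distinct exteriors.
\end{theorem}

The construction also works in many toroidal manifolds.

\begin{theorem}\label{thm:graph}
Let $M$ be the union of two Seifert fibered spaces over the disc, each with at most two exceptional fibers, whose regular fibers meet once on the common boundary torus. Suppose that the fiber of each piece has infinite order in the first homology group of the other piece. Then $M$ contains infinitely many hyperbolic small knots with distinct exteriors.
\end{theorem}

Our method controls surfaces with boundary as well. L.~Neuwirth \cite{N} conjectured that every non-trivial knot in $S^3$ lies on a closed surface which meets the knot exterior in a connected essential surface. See \cite{OR}. N.~Dunfield \cite{D} disproved a strong form of the conjecture, by a knot which satisfies the conjecture itself. The next theorem shows that Neuwirth's statement is false in lens spaces, even for null-homologous knots.

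\begin{theorem}\label{thm:lens}
Let $b,c\ge7$ be coprime integers. There is a lens space of order $bc-b-c$ which contains infinitely many null-homologous hyperbolic small knots $K$ with the following property. Every connected essential surface in the exterior of $K$ either is a fiber of a fibration over $S^1$, or has boundary slope at distance at least $\min\{b-2,c\}$ from the meridian. In particular, no closed surface containing $K$ meets the exterior in a connected essential surface.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item By geometrization and Theorem \ref{thm:seifert}, every closed orientable irreducible $3$-manifold which is neither Haken nor hyperbolic contains infinitely many hyperbolic small knots.
\item Up to orientation, every prism manifold is $M(r,-1/2,-1/2)$ for some $r>1$. It contains the hyperbolic small knot $K(8,\,1/r-7,\,-13/2,\,17/2)$.
\item Small knots in certain other toroidal manifolds, the sapphire spaces, were constructed in \cite{Ma}.
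\item We settle neither Lopez's conjecture for hyperbolic manifolds nor Neuwirth's conjecture in $S^3$. The construction for Theorem \ref{thm:lens} gives knots in $S^3$ when $(b,c)=(3,2)$, but then $b-2=1$.
\end{enumerate}
\end{remark}

The strategy resembles that of the study of surgeries on $2$-bridge links by H.~Goda, C.~Hayashi and H.-J.~Song \cite{GHS}. They describe every essential surface in a family of link exteriors by a few weights, express its boundary slopes through the weights, and then solve the resulting equations for all values of the twisting parameters at once. Their weights are taken from the classification of W.~Floyd and A.~Hatcher \cite{FH}, on which Theorem \ref{thm:I} also depends. As is noted in \cite{I}, the argument there does not reach prism manifolds. We use a manifold with five cusps in place of a $2$-bridge link exterior, and read the weights from the tree dual to the surface. Our equations are a form of the matching equations for normal and spun-normal surfaces \cite{To}, \cite{W}. For their relation to actions on trees, see \cite{Ti}.

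Section 2 collects the results we quote. We define the knots in Section 3, introduce the weights in Section 4, and relate them to boundary slopes in Section 5. Theorems \ref{thm:seifert} and \ref{thm:graph} are proved in Section 6. Theorem \ref{thm:lens} is proved in Section 7, with one calculation left to Appendix A.

\section{A summary of known results}

Essential surfaces are orientable, incompressible, boundary incompressible and not boundary parallel. We write $\Delta(\cdot,\cdot)$ for the distance between slopes. In this section $E$ is a compact orientable $3$-manifold, bounded by one torus, whose interior is hyperbolic of finite volume.

{\bf Dual trees}.
Let $F\subset E$ be a connected essential surface. The preimage of $F$ in the universal cover is dual to a tree $\mathcal T$, whose edges we give length one. The group $\pi_1E$ acts on $\mathcal T$ without a global fixed point, and the edges correspond to the cosets of $\pi_1F$. If $F$ is closed, then $\pi_1\partial E$ fixes a vertex. If $F$ has boundary slope $r$, then $\pi_1\partial E$ acts on a line of $\mathcal T$ by translations, and an element representing a slope $\mu$ moves this line by the distance $|\partial F|\,\Delta(\mu,r)$. See \cite{S}. An automorphism of $\mathcal T$ either has a fixed point, and is then called {\it elliptic}, or is a {\it translation} along an axis.

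{\bf Hyperbolic structures and Dehn filling}.

\begin{theorem}[{\cite[Theorem 1.1]{FKP}, \cite{Th}}]\label{thm:fill}
Choose disjoint horoball neighbourhoods of some cusps of a hyperbolic $3$-manifold of finite volume, and fill these cusps along slopes longer than $2\pi$. The result is hyperbolic. Its volume is smaller than the original volume, and tends to it when all the lengths tend to infinity.
\end{theorem}

\begin{theorem}[\cite{Th}, \cite{B}, \cite{C}]\label{thm:gf}
Let $F\subset E$ be a connected essential surface. Then $\pi_1F$ is geometrically finite, unless $F$ is a fiber of a fibration over $S^1$ or cuts $E$ into two twisted $I$-bundles.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.0.3]{CGLS}}]\label{thm:CGLS}
Suppose that $\dim H_1(E;\mathbb Q)=1$, and let $r$ be a boundary slope. Then the Dehn filling $E(r)$ is Haken, or $E(r)$ is a connected sum of two non-trivial lens spaces, or $E$ contains a closed essential surface, or $E$ fibers over $S^1$ with planar fibers of slope $r$.
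\end{theorem}

A manifold $M(r_1,r_2,r_3)$ with finite first homology group is irreducible and non-Haken \cite[Chapter VI]{J}. Hence, if $E$ contains no closed essential surface and $E(r)$ is such a manifold, then $r$ is not a boundary slope.

\section{The knots $K(s_1,s_2,s_3,s_4)$}

Let $M=W\cup_TW'$, where $W$ and $W'$ are Seifert fibered over the disc with at most two exceptional fibers, and their fibers meet once. Identify $T$ with $\mathbb R^2/\mathbb Z^2$ so that the fibers of $W$ have direction $h=(1,0)$ and those of $W'$ have direction $h'=(0,1)$. Put $z_0=(0,0)$ and $z_1=(1/2,1/2)$.

The fibers of $W$ through $z_0$ and $z_1$ bound a saturated annulus $\Lambda$ which cuts $W$ into fibered solid tori $V_1$ and $V_2$. In the same way an annulus $\Lambda'$ cuts $W'$ into $V_3$ and $V_4$. We number them so that $V_1\cap T=\{0\le y\le1/2\}$ and $V_3\cap T=\{0\le x\le1/2\}$. Choose spanning arcs $\delta\subset\Lambda$ and $\delta'\subset\Lambda'$ from $z_0$ to $z_1$. Our knot is
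\[
K=\delta\cup\delta'.
\]

{\bf An ideal decomposition}.
Let $e_{13},e_{14},e_{24},e_{23}$ be the segments of $T$ from $z_0$ to $z_1$ given by the vectors
\[
\tfrac12(1,1),\qquad \tfrac12(-1,1),\qquad \tfrac12(-1,-1),\qquad \tfrac12(1,-1).
\]
Thus $e_{ij}\subset V_i\cap V_j$. These segments cut $T-K$ into two ideal squares. Thicken the interior of each square to a ball, and draw the horizontal diagonal on the side facing $W$ and the vertical diagonal on the side facing $W'$. This gives two ideal tetrahedra $\tau$ and $\tau'$. The ideal bigons $\Lambda-\delta$ and $\Lambda'-\delta'$ are now disjoint. We collapse them to edges $e_{12}$ and $e_{34}$, which does not change the topology of $M-K$.

Then $M-K$ is the union of $\tau$, $\tau'$ and the solid tori $V_i$, each with one boundary point removed. The torus $\partial V_i$ has the three edges $e_{ij}=e_{ji}$, $j\ne i$, and two triangles. One triangle is a face of $\tau$ and the other is a face of $\tau'$. Around $e_{ij}$ we meet $V_i,\tau,V_j,\tau'$ in this order. We say that
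\[
e_{12},e_{34}\ \text{have {\it type} }\infty,\qquad
e_{13},e_{24}\ \text{have {\it type} }0,\qquad
e_{14},e_{23}\ \text{have {\it type} }1.
\]
Each triangle has one edge of each type, and opposite edges of a tetrahedron have the same type.

{\bf Parameters}.
Let $c_i\in H_1(\partial V_i)$ be the edge of type $0$, oriented from $z_0$ to $z_1$ and closed up by $\delta$ or $\delta'$. Put $h_1=-h$, $h_2=h$, $h_3=-h'$ and $h_4=h'$. The edges of types $\infty,0,1$ in $\partial V_i$ represent $h_i$, $c_i$, $c_i+h_i$. Write the meridian of $V_i$ as $q_ic_i+p_ih_i$ with $q_i>0$, and put
\[
s_i=p_i/q_i,\qquad t_i=2s_i-1,\qquad u=s_1+s_2-1,\qquad v=s_3+s_4-1.
\]
The edge of type $j$ winds $\Delta(s_i,j)$ times around $V_i$. These numbers are $q_i$, $|p_i|$ and $|p_i-q_i|$. Every $s=(s_1,s_2,s_3,s_4)\in\mathbb Q^4$ occurs, and it determines the pair $(M,K)$. We denote the manifold, the knot and its exterior by $M_s$, $K(s)$ and $E_s$.

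Twisting $\delta$ in $\Lambda$ adds the same multiple of $h$ to $c_1$ and $c_2$, and similarly for $\delta'$. Hence all the knots
\begin{equation}\label{eq:twist}
K(s_1+k,\ s_2-k,\ s_3+l,\ s_4-l),\qquad k,l\in\mathbb Z,
\end{equation}
lie in the same manifold $M_s$.

\begin{lemma}\label{lem:M}
We have $h'=uh$ in $H_1(W;\mathbb Q)$ and $h=vh'$ in $H_1(W';\mathbb Q)$. In particular, $H_1(M_s)$ is finite if $uv\ne1$. If $s_1$ or $s_2$ is an integer and $u\ne0$, then $M_s\cong M(1/u,-s_3,1-s_4)$. The same holds with $(s_1,s_2,u)$ and $(s_3,s_4,v)$ interchanged.
\end{lemma}

\begin{proof}
Both $c_1-c_2$ and $c_3-c_4$ are represented by the loop $e_{13}-e_{24}$, whose class is $h+h'$. Since $c_i=-s_ih_i$ in $H_1(V_i;\mathbb Q)$, the two relations follow. The groups $H_1(W;\mathbb Q)$ and $H_1(W';\mathbb Q)$ are generated by the fibers, which gives the second assertion.

If $s_1$ or $s_2$ is an integer, then $W$ is a solid torus, and its meridian is proportional to $-h+h'/u$. The complement in $W'$ of the cores of $V_3$ and $V_4$ is a copy of $\Sigma\times S^1$. The curves $-h$, $c_3$ and $-c_4-h'$ meet the fiber $h'$ once and have sum zero there, so they bound a section. With respect to them the three meridians have slopes $1/u$, $-s_3$ and $1-s_4$. For the last assertion, interchange the coordinates of $T$.
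\end{proof}

From now on we assume that no $s_i$ is $0$ or $1$. The ideal decomposition is symmetric in the four indices. Interchanging $2$ and $3$ interchanges the types $\infty$ and $0$, and interchanging $2$ and $4$ interchanges the types $\infty$ and $1$. Hence $E_s$ is also the exterior of the knots
\begin{equation}\label{eq:sym}
K\Bigl(\frac1{s_1},\frac1{s_3},\frac1{s_2},\frac1{s_4}\Bigr)
\quad\text{and}\quad
K\Bigl(\frac{s_1}{s_1-1},\frac{s_4}{s_4-1},\frac{s_3}{s_3-1},\frac{s_2}{s_2-1}\Bigr).
\end{equation}
We denote their meridians by $\mu_0$ and $\mu_1$ respectively, and the meridian of $K(s)$ by $\mu_\infty$.

\begin{lemma}\label{lem:hyp}
The complement in $E_s$ of the cores of $V_1,\dots,V_4$ is hyperbolic, and does not depend on $s$. It has disjoint cusp neighbourhoods on which the meridian of $V_i$ has length
\[
\sqrt{p_i^2-p_iq_i+q_i^2}\ >\ |t_i|/2 .
\]
In particular, $K(s)$ is hyperbolic if $|t_i|\ge13$ for all $i$.
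\end{lemma}

\begin{proof}
With its core removed, $V_i$ is the cone on its boundary from an ideal point, and so consists of two ideal tetrahedra. We obtain ten tetrahedra. Each $e_{ij}$ has valence $1+1+2+2=6$, and each of the four new edges also has valence $6$. Regular ideal tetrahedra therefore give a complete hyperbolic structure, with disjoint cusp neighbourhoods bounded by equilateral triangles of side one. On the $i$-th cusp, $h_i$, $c_i$ and $c_i+h_i$ have length one. This gives the stated length, which equals $q_i\sqrt{t_i^2+3}/2$. Now apply Theorem \ref{thm:fill}.
\end{proof}

The manifold of Lemma \ref{lem:hyp} is known as the exterior of the minimally twisted five-chain link, and its graph manifold fillings are described in \cite{MPR}. We do not use this identification.

\section{Weights}

Let $\pi_1E_s$ act on a tree $\mathcal T$ without inversions, and lift the ideal decomposition to the universal cover. A {\it marking} is an equivariant map $f$ defined on the set of ideal vertices, of one of two kinds:
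\begin{enumerate}
\item[(a)] $f$ takes values in the vertices of $\mathcal T$;
\item[(b)] $f$ takes values in the ends of $\mathcal T$, and the two endpoints of each edge have different images.
\end{enumerate}
The tree dual to a closed surface has a marking of kind (a).

Fix a marking. For an ideal vertex $z$, let $\beta_z\colon\mathcal T\to\mathbb R$ be the distance from $f(z)$ in case (a), and a Busemann function decreasing toward $f(z)$ in case (b). In case (b) it is determined only up to a constant. The {\it length} of an edge with endpoints $z,z'$ is
\[
\ell(z,z')=\min(\beta_z+\beta_{z'}).
\]
The minimum is attained along the geodesic from $f(z)$ to $f(z')$.

Let $\gamma_i$ be a generator of $\pi_1V_i$. On the vertices of the universal cover of $V_i$ we choose the functions $\beta_z$ equivariantly under $\gamma_i$. Then all edges of type $j$ have the same length $\ell^j$. The {\it weight} of $V_i$ is the vector
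\begin{equation}\label{eq:weight}
\sigma_i=(a_i,d_i)=(\ell^0-\ell^1,\ \ell^0+\ell^1-2\ell^\infty).
\end{equation}
We define the weights $\sigma$ and $\sigma'$ of $\tau$ and $\tau'$ by the same formula, where now $\ell^j$ is the mean length of the two edges of type $j$ in a lift of the tetrahedron. None of the weights depends on the choice of the constants. Put
\[
\omega_\infty=(0,2),\qquad \omega_0=(-1,-1),\qquad \omega_1=(1,-1).
\]
Lowering $\ell^j$ by one adds $\omega_j$ to the weight. Let $Y\subset\mathbb R^2$ be the union of the three rays $\mathbb R_{\ge0}\,\omega_j$.

\begin{lemma}\label{lem:rays}
\begin{enumerate}
\item The weights $\sigma$ and $\sigma'$ lie in $Y$. In case {\rm (a)} they are equal.
\item If $\gamma_i$ is a translation, of length $x_i>0$, then
\[
\sigma_i=x_i\bigl(|p_i|-|p_i-q_i|,\ |p_i|+|p_i-q_i|-2q_i\bigr).
\]
When $|t_i|>1$, this is $x_iq_i(\operatorname{sign}t_i,\ |t_i|-2)$.
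\item If $\gamma_i$ is elliptic, then $\sigma_i$ is zero or a positive multiple of some $\omega_j$ with $\Delta(s_i,j)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For four points of a tree, the largest of the three sums of lengths of opposite edges occurs at least twice. This says that the weight lies in $Y$. In case (a) each $e_{ij}$ has a well-defined length, and occurs once in each tetrahedron.

(2) An edge of type $j$ joins a vertex $z$ to $\gamma_i^nz$, where $|n|=\Delta(s_i,j)\ne0$. Since $\gamma_i$ moves $f(z)$, the point $f(z)$ is not an end of the axis. Projecting to the axis, we see that $\ell^j=x_i\Delta(s_i,j)+C$ with $C$ independent of $j$.

(3) Let $o$ be the fixed point of $\gamma_i$ nearest to $f(z)$. It exists also in case (b), since there $\gamma_i$ moves $f(z)$. Then $\ell^j=2\beta_z(o)-2y_j$, where $y_j$ is the length of the overlap of the geodesics from $o$ to $f(z)$ and to $\gamma_i^{\Delta(s_i,j)}f(z)$. If $y_j>0$, then $\gamma_i^{\Delta(s_i,j)}$ fixes the first edge of the geodesic from $o$ to $f(z)$, while $\gamma_i$ does not. Any two of the three numbers $\Delta(s_i,j)$ are coprime. Hence at most one $y_j$ is positive, and then $\Delta(s_i,j)\ge2$ and $\sigma_i=2y_j\omega_j$.
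\end{proof}

Write $Q=\sigma+\sigma'=(A,D)$.

\begin{lemma}\label{lem:match}
The weights satisfy
\begin{align}
a_1+a_2&=a_3+a_4=A,\label{eq:inf}\\
(d_1-a_1)+(d_3-a_3)&=(d_2-a_2)+(d_4-a_4)=D-A,\label{eq:zero}\\
(d_1+a_1)+(d_4+a_4)&=(d_2+a_2)+(d_3+a_3)=D+A.\label{eq:one}
\end{align}
Consequently $2D=d_1+d_2+d_3+d_4$, and we can define $P$ and $R$ by
\begin{equation}\label{eq:PR}
P=a_1-a_2=d_3-d_4,\qquad R=d_1-d_2=a_3-a_4 .
\end{equation}
\end{lemma}

\begin{proof}
The {\it median} of a triangle $zz'y$ is the common point of the three geodesics joining $f(z)$, $f(z')$ and $f(y)$. When we pass from this triangle to a triangle $zz'y'$, the value of $\beta_z$ at the median increases by
\begin{equation}\label{eq:shear}
\tfrac12\bigl(\ell(z,y')-\ell(z',y')-\ell(z,y)+\ell(z',y)\bigr).
\end{equation}
This number does not depend on the choice of the constants.

Let $zz'$ be a lift of $e_{12}$, and go around it through $V_1,\tau,V_2,\tau'$. At each step the type of the edge $zy$ changes from $0$ to $1$ or from $1$ to $0$. Up to a common sign, the four increments are therefore the first coordinates of $\sigma_1,-\sigma,\sigma_2,-\sigma'$. Their sum is zero, so $a_1+a_2=A$. The other five edges give the remaining equations, because $d-a=2(\ell^1-\ell^\infty)$ and $d+a=2(\ell^0-\ell^\infty)$ in \eqref{eq:weight}. The last sentence follows by adding and subtracting the equations.
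\end{proof}

\begin{lemma}\label{lem:closed}
If $E_s$ contains a closed essential surface, then for its dual tree we have $Q\in Y$, and some $\gamma_i$ is a translation.
\end{lemma}

\begin{proof}
Use a marking of kind (a). Then $Q=2\sigma\in Y$. Suppose that all the $\gamma_i$ are elliptic. To each lift of $V_i$ we assign the point $o$ from the proof of Lemma \ref{lem:rays} (3), which we call its {\it center}. The images of its ideal vertices have a common distance $\rho_i$ from the center. Every edge of $V_i$ has length at most $2\rho_i$, and equality holds for at least two of the three edges. When equality holds, the center is the midpoint of the corresponding geodesic.

Choose $i$ with $\rho_i$ maximal, and let $e_{ij}$ and $e_{ik}$ have length $2\rho_i$. Then $\rho_j=\rho_k=\rho_i$. Hence the lifts of $V_i$, $V_j$ and $V_k$ adjacent to any one lifted tetrahedron have the same center. Let $Z=\tau\cup\tau'\cup V_i\cup V_j\cup V_k$. The fundamental group of the fourth solid torus is generated by loops in its punctured boundary, so $\pi_1Z\to\pi_1E_s$ is onto. Thus the preimage of $Z$ in the universal cover is connected, and all lifts of $V_i$, $V_j$ and $V_k$ have the same center. This point is fixed by $\pi_1E_s$, a contradiction.
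\end{proof}

\section{Boundary slopes}

This section is needed only for Theorem \ref{thm:lens}. Suppose that $E_s$ is hyperbolic. Let $F\subset E_s$ be a connected essential surface with boundary slope $r$ such that $\Gamma=\pi_1F$ is geometrically finite, and let $\mathcal T$ be its dual tree.

\begin{lemma}\label{lem:marking}
The tree $\mathcal T$ has a marking of kind {\rm (b)}.
\end{lemma}

\begin{proof}
Let $\zeta$ be an end of the line preserved by $\Pi=\pi_1\partial E_s$. We first show that the stabilizer of $\zeta$ is $\Pi$. Suppose that $g\notin\Pi$ fixes $\zeta$, and let $w\in\Pi$ represent $r$. Then $w$ and $gwg^{-1}$ fix a common ray of $\mathcal T$ pointwise. As isometries of hyperbolic space they are parabolic with different fixed points, so the group they generate contains a loxodromic element $\gamma$. It fixes infinitely many edges $g_n\Gamma$ of $\mathcal T$, that is, $g_n^{-1}\gamma g_n\in\Gamma$. A geometrically finite group has only finitely many conjugacy classes of loxodromic elements of a given length. Hence infinitely many of these edges lie in one orbit of the centralizer of $\gamma$. But $\langle\gamma\rangle$ has finite index in its centralizer, so this orbit is finite. This is a contradiction.

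The ideal vertices correspond to the cosets of $\Pi$, so $f(g\Pi)=g\zeta$ is an injective equivariant map. It remains to show that no lifted edge has equal endpoints. If an edge of $V_i$ did, then a non-zero power of $\gamma_i$ would fix an ideal vertex of a lift of $V_i$. Since $\pi_1E_s$ is a torsion-free Kleinian group, $\gamma_i$ would fix it too, and all edges of $V_i$ would have equal endpoints. Every $V_j$ shares an edge with $V_i$, so the same would hold for all six edges. Then the universal cover would have only one ideal vertex, which is absurd.
\end{proof}

\begin{lemma}\label{lem:slope}
For this marking, write $Q=y_\infty\omega_\infty+y_0\omega_0+y_1\omega_1$, where the $y_j$ are non-negative and at least one is zero. If $Q\in Y$, then $r$ is $\mu_\infty$, $\mu_0$ or $\mu_1$. Otherwise
\begin{equation}\label{eq:ratio}
\frac{\Delta(\mu_0,r)}{\Delta(\mu_\infty,r)}=\frac{y_\infty+y_1}{y_0+y_1}.
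\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma-\sigma'=(a,d)$. Triangulate $T-K$ by the four segments and the two horizontal loops. Attach to each edge the number \eqref{eq:shear}, computed by turning counterclockwise about an endpoint. Both endpoints give the same number. The sum of these numbers around $z_0$, or around $z_1$, is the signed translation length of the counterclockwise loop about that point. The knot crosses $T$ in opposite directions at $z_0$ and $z_1$, so the two loops are meridians with opposite orientations. Hence the two sums differ by $\pm2|\partial F|\,\Delta(\mu_\infty,r)$.

On the other hand, each segment contributes equally to both sums. The horizontal loop at $z_0$ is a diagonal of one square and is counted twice in the first sum. The loop at $z_1$ is a diagonal of the other square and is counted twice in the second. Their numbers are the first coordinates of $\sigma$ and $\sigma'$, up to a sign. The sign is the same for both, since the translation of $T$ by $(1/2,1/2)$ interchanges the squares and preserves the orientation and the types. Thus the sums differ by $\pm2a$. Applying this also to the knots \eqref{eq:sym}, we obtain
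\[
|\partial F|\,\Delta(\mu_\infty,r)=|a|,\quad
|\partial F|\,\Delta(\mu_0,r)=\frac{|d-a|}2,\quad
|\partial F|\,\Delta(\mu_1,r)=\frac{|d+a|}2 .
\]

If $Q\in Y$, then $\sigma$ and $\sigma'$ lie on one ray $\mathbb R_{\ge0}\,\omega_j$, and so $\Delta(\mu_j,r)=0$. Otherwise $\sigma$ and $\sigma'$ are the two non-zero terms $y_j\omega_j$ of $Q$. In each of the three cases, $|a|=y_0+y_1$ and $|d-a|/2=y_\infty+y_1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:seifert} and \ref{thm:graph}}

\begin{lemma}\label{lem:small}
Suppose that $u\ne0$, $v\ne0$, and
\[
t_1>0>t_2,\qquad t_3t_4<0,\qquad t_3u<0 .
\]
If $|t_i|\ge13$ and $|t_i|>1+2/|v|$ for all $i$, then $K(s)$ is a hyperbolic small knot.
\end{lemma}

\begin{proof}
The knot is hyperbolic by Lemma \ref{lem:hyp}. If it is not small, then Lemma \ref{lem:closed} gives weights with $Q\in Y$ for which some $\gamma_i$ is a translation. Put $\xi_i=d_i+|a_i|$. By Lemma \ref{lem:rays} we have $\xi_i\ge0$. If $\gamma_i$ is elliptic, then $a_i\xi_i=0$. If it is a translation, then $a_i$ has the sign of $t_i$, and
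\[
\xi_i=(|t_i|-1)|a_i|\ge12|a_i|>0 .
\]

{\bf The case of $A\ne0$}.
Since $Q\in Y$, we have $\sum d_i=-2|A|$. Also $|a_1|+|a_2|=\max\{|A|,|P|\}$ and $|a_3|+|a_4|=\max\{|A|,|R|\}$. Writing $x^+=\max\{x,0\}$, we obtain
\[
\xi_1+\xi_2+\xi_3+\xi_4=(|P|-|A|)^++(|R|-|A|)^+ .
\]
Now $R=(\xi_1-\xi_2)+(|a_2|-|a_1|)$, and the second bracket has absolute value at most $|A|$. Hence $(|R|-|A|)^+\le\xi_1+\xi_2$. In the same way $(|P|-|A|)^+\le\xi_3+\xi_4$. Both must be equalities, so
\begin{align*}
\xi_1+\xi_2&=(|R|-|A|)^+\le2\min\{|a_3|,|a_4|\},\\
\xi_3+\xi_4&=(|P|-|A|)^+\le2\min\{|a_1|,|a_2|\}.
\end{align*}
The signs of the $t_i$ play no role in this case, so we may suppose that $\gamma_1$ is a translation. Then $\xi_1>0$, and the first equality forces $\xi_2=0$ and $|a_2|=|a_1|+|A|$. Hence $|P|-|A|=2|a_1|>0$, and $\xi_j>0$ for $j=3$ or $4$. Since $2|a_j|\ge\xi_1>0$, the element $\gamma_j$ is a translation. Thus $12|a_1|\le2|a_j|$ and $12|a_j|\le2|a_1|$, a contradiction.

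{\bf The case of $A=0$}.
Here $a_2=-a_1$, $a_4=-a_3$, $P=2a_1$ and $R=2a_3$. If $\gamma_1$ and $\gamma_2$ are both elliptic, then $a_1=0$ or $d_1=d_2=-|a_1|$, and so $PR=0$. Otherwise $P>0$, and
\[
\frac RP=\frac{d_1-d_2}{2a_1}=u,\quad \frac{t_1-1}2\quad\text{or}\quad\frac{t_2+1}2,
\]
according as both elements, only $\gamma_1$ or only $\gamma_2$ are translations. In particular $PR\ne0$.

In the same way, $PR=0$ if $\gamma_3$ and $\gamma_4$ are both elliptic. Otherwise $R$ has the sign of $t_3$, and $|P/R|$ is $|v|$, $(|t_3|-1)/2$ or $(|t_4|-1)/2$.

Since some $\gamma_i$ is a translation, each of the two pairs contains one. The ratio $R/P$ has the sign of $t_3$, so it is not $u$. Hence $|R/P|>\max\{1,1/|v|\}$. This contradicts $|P/R|\ge\min\{1,|v|\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
By Section 3 we have $M=M_s$ for some $s$. By Lemma \ref{lem:M}, the assumption on the fibers means that $u\ne0$ and $v\ne0$. The knots \eqref{eq:twist} lie in $M$ and have the same $u$ and $v$. They satisfy the assumptions of Lemma \ref{lem:small} when $k$ and $|l|$ are large and $lu<0$. As $k$ and $|l|$ tend to infinity, their volumes tend to that of the manifold in Lemma \ref{lem:hyp} and stay below it, by Theorem \ref{thm:fill}. Hence infinitely many distinct exteriors occur.
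\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seifert}]
For the knot in the statement, $u=1/r_1\in(0,1]$ and $v=-(r_2+r_3)\ge1$. By Lemma \ref{lem:M} it lies in $M(r_1,r_2+l,r_3-l)=M(r_1,r_2,r_3)$. Moreover
\begin{gather*}
t_1=2k-1\ge15,\qquad t_2=2u-t_1\le-13,\\
t_3=-2(r_2+l)-1\le-13,\qquad t_4=2v-t_3\ge15 .
\end{gather*}
So Lemma \ref{lem:small} applies. The last assertion follows from the volumes as above.
\end{proof}

\section{Proof of Theorem \ref{thm:lens}}

Put
\[
N=(b-1)(c-1)-1=bc-b-c,\qquad \Theta=(b-3)(c-1)-1 .
\]
The number $N$ is odd, since $b$ and $c$ are not both even. It is prime to $c-1$, and hence to $\Theta=N-2(c-1)$. Note that $\Theta>c$. We consider the knots
\[
K_m=K(m,\ 2-m,\ 1+1/c,\ 1/b),\qquad m>b+c,\quad m\equiv2\pmod\Theta ,
\]
and write $E$ for the exterior of $K_m$.

By Lemma \ref{lem:M} these knots lie in $M=M(1,-1-1/c,1-1/b)$, which is a lens space of order $N$. Since $b$ and $c$ are coprime, the regular fiber $h'$ generates $H_1(M)$. The meridian of the solid torus $W$ is $h'-h$, so $h$ is also a generator. Twisting $\delta$ once changes $m$ by one and changes the class of the knot by $\pm h$. Thus the knot is null-homologous for all $m$ in one residue class modulo $N$. As $N$ and $\Theta$ are coprime, infinitely many of the $K_m$ are null-homologous.

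The four lengths in Lemma \ref{lem:hyp} are at least $\sqrt{43}>2\pi$. By Theorem \ref{thm:fill}, $E$ is hyperbolic, and so is the manifold in which only $V_3$ and $V_4$ are filled. The volumes of the $K_m$ tend to the volume of the latter from below. Hence any infinite set of values of $m$ gives infinitely many distinct exteriors.

The next lemma is proved in Appendix A.

\begin{lemma}\label{lem:calc}
Consider any weights for $K_m$ as in Lemmas \ref{lem:rays} and \ref{lem:match}. If all the $\gamma_i$ are elliptic, then $Q\in Y$. Otherwise $Q\notin Y$, and the right side of \eqref{eq:ratio} is a rational number whose denominator in lowest terms is $b$, $c$, $b-2$ or $\Theta$.
\end{lemma}

By Lemmas \ref{lem:closed} and \ref{lem:calc}, the knot $K_m$ is small. Next we show that $\mu_\infty$, $\mu_0$ and $\mu_1$ are not boundary slopes. The two knots \eqref{eq:sym} have parameters
\[
\Bigl(\frac1m,\ \frac c{c+1},\ \frac{-1}{m-2},\ b\Bigr)
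\quad\text{and}\quad
\Bigl(\frac m{m-1},\ \frac{-1}{b-1},\ c+1,\ \frac{m-2}{m-1}\Bigr).
\]
In each case one of the last two parameters is an integer, and $u<0<v$. By Lemma \ref{lem:M}, each of $E(\mu_0)$ and $E(\mu_1)$ is of the form $M(r_1,r_2,r_3)$ and has finite first homology group. The same is true of $E(\mu_\infty)=M$. The claim follows from the observation after Theorem \ref{thm:CGLS}.

Let $F\subset E$ be a connected essential surface which is not a fiber. Since $K_m$ is small, $F$ has a boundary slope $r$. Since $N$ is odd, $H_1(E;\mathbb Z/2)$ has dimension one, so $E$ is not a union of two twisted $I$-bundles along $F$. By Theorem \ref{thm:gf}, the results of Section 5 apply to $F$. As $r$ is none of the $\mu_j$, Lemma \ref{lem:slope} shows that $Q\notin Y$. By \eqref{eq:ratio} and Lemma \ref{lem:calc}, $\Delta(\mu_\infty,r)$ is a positive multiple of $b$, $c$, $b-2$ or $\Theta$. Hence it is at least $\min\{b-2,c\}$.

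Finally, every closed connected surface in $M$ is orientable and separating, because $N$ is odd. If it contains $K_m$ and meets $E$ in a connected surface, then this surface separates $E$, and so is not a fiber. Its boundary slope has distance one from $\mu_\infty$. Therefore it is not essential. \qed

\appendix

\section{Calculation for $K_m$}

We prove Lemma \ref{lem:calc}. Put $n=2m-3$. By Lemma \ref{lem:rays} the weights are as in Table A.1, where $x_i>0$ and each $y$ stands for some non-negative number.

\begin{center}
$\begin{array}{|c|c|c|}
\hline
 & \gamma_i\ \text{a translation} & \gamma_i\ \text{elliptic}\\
\hline
\sigma_1 & x_1(1,\ n) & y\omega_0\ \text{or}\ y\omega_1\\
\hline
\sigma_2 & x_2(-1,\ n-2) & y\omega_0\ \text{or}\ y\omega_1\\
\hline
\sigma_3 & x_3(c,\ 2-c) & y\omega_0\ \text{or}\ y\omega_\infty\\
\hline
\sigma_4 & x_4(2-b,\ -b) & y\omega_1\ \text{or}\ y\omega_\infty\\
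\hline
\end{array}$\\[1mm]
Table A.1
\end{center}

Thus $\gamma_3$ is a translation exactly when $a_3>0$, and $\gamma_4$ is a translation exactly when $a_4<0$. Both are translations if and only if $R>|A|$, and then
\begin{equation}\label{eq:both}
A=cx_3-(b-2)x_4,\quad R=cx_3+(b-2)x_4,\quad a_1=\frac{P+A}2=x_3+x_4 .
\end{equation}

{\bf The case where exactly one of $\gamma_1,\gamma_2$ is a translation}.
If it is $\gamma_1$, then $R=nx_1+|a_2|>|A|$. By \eqref{eq:both} we get $R<n(x_3+x_4)=nx_1$, a contradiction. If it is $\gamma_2$, then $R=-|a_1|-(n-2)x_2<-|A|$, so $a_3<0<a_4$. Then $d_3=a_3$ and $d_4=-a_4$. Hence $P=A$ and $a_2=0$, again a contradiction.

{\bf The case where $\gamma_1$ and $\gamma_2$ are elliptic}.
Here $R=|a_2|-|a_1|$, so $|R|\le|A|$ and $a_3a_4\ge0$.

If $a_3,a_4>0$, then $|R|<A$. This gives $a_1,a_2>0$ and $P+R=0$, whereas $P+R=(d_3+a_3)-(d_4+a_4)=2x_3$. If $a_3,a_4<0$, we get in the same way $a_1,a_2<0$ and $P-R=0$, whereas $P-R=(d_3-a_3)-(d_4-a_4)=2x_4$. Hence $a_3a_4=0$. There are five possibilities.
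\begin{enumerate}
\item $a_3>0$. Then $R=A>0$, so $a_2>0$ and $d_2+a_2=0$. By \eqref{eq:one}, $Q=\sigma_3=x_3(c\,\omega_1+\omega_\infty)$. The ratio \eqref{eq:ratio} is $1+1/c$.
\item $a_4<0$. Then $R=-A>0$, so $a_2<0$ and $d_2-a_2=0$. By \eqref{eq:zero}, $Q=\sigma_4=x_4((b-1)\omega_0+\omega_1)$. The ratio is $1/b$.
\item $a_3<0$. Then $R=A<0$, so $a_1<0$. By \eqref{eq:zero}, $D=A$.
\item $a_4>0$. Then $R=-A<0$, so $a_1>0$. By \eqref{eq:one}, $D=-A$.
\item $a_3=a_4=0$. Then $A=0$ and $2D=d_3+d_4-|d_3-d_4|\ge0$.
\end{enumerate}
All the $\gamma_i$ are elliptic exactly in (3), (4) and (5), and there $Q\in Y$.

{\bf The case where $\gamma_1$ and $\gamma_2$ are translations}.
Here $A=x_1-x_2$, $P=x_1+x_2>|A|$, and
\begin{equation}\label{eq:line}
R-P=(n-1)A=2(m-2)A .
\end{equation}

Suppose first that $\gamma_3$ and $\gamma_4$ are both translations. By \eqref{eq:both} and \eqref{eq:line}, we have $(c-1)x_3-x_4=(m-2)A$. Together with $A=cx_3-(b-2)x_4$, this gives
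\[
x_3=\frac{(b-2)(m-2)-1}{\Theta}\,A,\qquad x_2=cx_3-(m-1)A .
\]
So $A>0$. By \eqref{eq:one}, $Q=A\omega_1+y_\infty\omega_\infty$, where $y_\infty=(D+A)/2=(m-3)x_2+x_3>0$. The ratio \eqref{eq:ratio} is $1+y_\infty/A$. Since $m\equiv2\pmod\Theta$, it is congruent modulo $1$ to
\[
\frac{((m-3)c+1)((b-2)(m-2)-1)}{\Theta}\equiv\frac{c-1}{\Theta}.
\]
Its denominator is $\Theta$, because $\Theta$ is prime to $c-1$.

Suppose now that $\gamma_3$ or $\gamma_4$ is elliptic. Then $R\le|A|<P$, so $A<0$ by \eqref{eq:line}. If $\gamma_4$ were elliptic, we would have $a_3<0$, $d_3=a_3$ and $-d_4\le a_4$, and hence $P\le A<0$. So $\gamma_4$ is a translation and $\gamma_3$ is elliptic, and $|A|\ge(b-2)x_4$. If $\sigma_3$ were a multiple of $\omega_0$, then $P-R=2x_4<(n-1)|A|$, contrary to \eqref{eq:line}. Hence $a_3=0$, and
\[
R=|A|=(b-2)x_4,\qquad P=n|A|,\qquad x_2=(m-1)|A| .
\]
By \eqref{eq:zero}, $Q=|A|\omega_0+y_\infty\omega_\infty$, where $y_\infty=(D-A)/2=(m-2)x_2-x_4>0$. The ratio \eqref{eq:ratio} is
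\[
\frac{y_\infty}{|A|}=(m-1)(m-2)-\frac1{b-2},
\]
whose denominator is $b-2$. This completes the proof of Lemma \ref{lem:calc}. \qed

\begin{thebibliography}{CGLS}

\bibitem[B]{B} F. Bonahon, {\it Bouts des vari\'et\'es hyperboliques de dimension $3$}, Ann. of Math. {\bf 124} (1986), 71--158.

\bibitem[C]{C} R. D. Canary, {\it A covering theorem for hyperbolic $3$-manifolds and its applications}, Topology {\bf 35} (1996), 751--778.

\bibitem[CGLS]{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, {\it Dehn surgery on knots}, Ann. of Math. {\bf 125} (1987), 237--300.

\bibitem[D]{D} N. M. Dunfield, {\it A knot without a nonorientable essential spanning surface}, arXiv:1509.06653.

\bibitem[FH]{FH} W. Floyd and A. Hatcher, {\it The space of incompressible surfaces in a $2$-bridge link complement}, Trans. Amer. Math. Soc. {\bf 305} (1988), 575--599.

\bibitem[FKP]{FKP} D. Futer, E. Kalfagianni and J. S. Purcell, {\it Dehn filling, volume, and the Jones polynomial}, J. Differential Geom. {\bf 78} (2008), 429--464.

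\bibitem[GHS]{GHS} H. Goda, C. Hayashi and H.-J. Song, {\it Dehn surgeries on $2$-bridge links which yield reducible $3$-manifolds}, arXiv:math/0512116.

\bibitem[H]{H} A. Hatcher, {\it On the boundary curves of incompressible surfaces}, Pacific J. Math. {\bf 99} (1982), 373--377.

\bibitem[HT]{HT} A. Hatcher and W. Thurston, {\it Incompressible surfaces in $2$-bridge knot complements}, Invent. Math. {\bf 79} (1985), 225--246.

\bibitem[I]{I} K. Ichihara, {\it Hyperbolic small knots in spherical manifolds}, arXiv:2506.01041.

\bibitem[J]{J} W. Jaco, {\it Lectures on three-manifold topology}, CBMS Regional Conference Series in Mathematics {\bf 43}, Amer. Math. Soc., 1980.

\bibitem[L]{L} L. M. Lopez, {\it Small knots in Seifert fibered $3$-manifolds}, Math. Z. {\bf 212} (1993), 123--139.

\bibitem[MPR]{MPR} B. Martelli, C. Petronio and F. Roukema, {\it Exceptional Dehn surgery on the minimally twisted five-chain link}, arXiv:1109.0903.

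\bibitem[Ma]{Ma} H. Matsuda, {\it Small knots in some closed Haken $3$-manifolds}, Topology Appl. {\bf 135} (2004), 149--183.

\bibitem[N]{N} L. Neuwirth, {\it Interpolating manifolds for knots in $S^3$}, Topology {\bf 2} (1963), 359--365.

\bibitem[OR]{OR} M. Ozawa and J. H. Rubinstein, {\it On the Neuwirth conjecture for knots}, arXiv:1103.2576.

\bibitem[S]{S} P. B. Shalen, {\it Representations of $3$-manifold groups}, Handbook of geometric topology, North-Holland, 2002, 955--1044.

\bibitem[Th]{Th} W. Thurston, {\it The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1980.

\bibitem[Ti]{Ti} S. Tillmann, {\it Degenerations of ideal hyperbolic triangulations}, Math. Z. {\bf 272} (2012), 793--823.

\bibitem[To]{To} J. L. Tollefson, {\it Normal surface $Q$-theory}, Pacific J. Math. {\bf 183} (1998), 359--374.

\bibitem[W]{W} G. S. Walsh, {\it Incompressible surfaces and spunnormal form}, Geom. Dedicata {\bf 151} (2011), 221--231.

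\end{thebibliography}

\end{document}
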